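\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\alg}{\mathfrak{g}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\la}{\lambda}

\begin{document}

\title{Classification of local deformations of standard $R$-matrices
for dispersionless and lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All bounded local deformations of standard classical $R$-matrices are found
for the Poisson algebras of Laurent series, with every bracket
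$\{\cdot,\cdot\}_s$, and for the algebra of shift operators. In the
dispersionless case they are, apart from a short explicit list, splittings
governed by the Pearson equation $(\sigma\rho)'=\tau\rho$. These contain
continuous families of $R$-matrices which are not conjugate to standard ones,
and which lead to finite-field Lax hierarchies. In the lattice case every
deformation belongs to one of four classes.
\end{abstract}

\section{Introduction}

Many integrable hierarchies come from a Lie algebra $\alg$ and a solution $R$
of the modified Yang--Baxter equation
\begin{equation}\label{yb}
 [Ra,Rb]-R\big([Ra,b]+[a,Rb]\big)+\tfrac14[a,b]=0 ,
\end{equation}
which makes the Lax flows $L_{t_n}=[R(L^n),L]$ commute \cite{STS,Li}. It is
therefore natural to ask for all solutions on a given algebra. For Laurent
series and for shift operators the standard solutions cut a series at a fixed
degree \cite{BS,BM}.

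Szablikowski and B\l aszak \cite{SB} added to a standard $R$-matrix a term
which multiplies one coefficient of a series by a fixed monomial. They found
six admissible cases for dispersionless systems and one, up to a symmetry,
for lattice systems. Most of these return standard hierarchies. The remaining
extended Kaup--Broer and Benney hierarchies were related to known ones by
G\"urses and Zheltukhin \cite{GZ} and by Sergyeyev \cite{Se}. Deformations
coming from triple decompositions are reviewed in \cite{BS09}. To our
knowledge, no classification is available for either of the two algebras.

In this article the monomial ansatz is removed. The deformation may involve
infinitely many coefficients, through differential or difference operators of
any order, and \eqref{yb} is solved completely in this class
(Theorems \ref{main} and \ref{lattice}). The list of \cite{SB}, with the
parameter replaced by an operator in four of the six cases, turns out to be
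the finite-band part of the dispersionless answer (Corollary \ref{band}).
Beyond it there is a one-parameter family of pairwise inequivalent
$R$-matrices for each $s\ge1$, and a three-parameter family for $s=2$.
Pseudo-differential operators are not considered here.

We use the subalgebras and ideals attached to an $R$-matrix, as in
\cite{BD,STS}. We also use the ring of multipliers of a space of Laurent
series, a device familiar from the KP theory \cite{SW} and from the study of
$r$-matrices on cubic curves \cite{BG}. Weights of the form
$\prod(q-q_i)^{\alpha_i}$ occur in the pseudopotentials of Odesskii and
Sokolov \cite{OS1}, who also classified hydrodynamic chains by the method of
reductions \cite{OS2}. Our statements concern $R$-matrices. We do not claim
that each resulting equation is new up to reciprocal transformations.

\section{Deformations of standard $R$-matrices}

The elements of both algebras are series $\sum_{i\le n}u_i(x)z^i$ with
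coefficients in $\F=C^\infty(\mathbb R,\C)$. In Section 3 we have $z=p$, and
in Section 4 $z=E$ is the shift operator. By $P_{\ge m}$ we denote the
projection onto degrees $\ge m$, and by $P_m$ the coefficient of $z^m$. Put
$\Pi=R+\frac12$ and $Q=1-\Pi$. Then \eqref{yb} reads
\begin{equation}\label{rb}
 [\Pi a,\Pi b]=\Pi\big([\Pi a,b]+[a,\Pi b]-[a,b]\big),
\end{equation}
and the same equation holds for $Q$. We call $R$ a \emph{bounded local
deformation} if, for some $N$,
\begin{equation}\label{def}
 \Pi=P_{\ge0}+r,\qquad
 r\Big(\sum_j u_jz^j\Big)=\sum_{i\le N}\ \sum_{j\ge -N}(r_{ij}u_j)\,z^i .
\end{equation}
Here $r_{ij}\in\C[\partial_x]$ for $z=p$, and $r_{ij}\in\C[S,S^{-1}]$, with
$(Su)(x)=u(x+1)$, for $z=E$. All standard $R$-matrices on these algebras, and
their deformations found in \cite{SB}, have this form.

It is convenient to pass to symbols. We describe them for $z=p$. For $z=E$
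one replaces $e^{\la x}$ by $\la^x$, the sum $\la+\mu$ by $\la\mu$, and the
value $0$ by $1$. Define $\Pi(\la)$ and $[\cdot,\cdot]_{\la,\mu}$ by
\[
 \Pi(e^{\la x}f)=e^{\la x}\Pi(\la)f,\qquad
 [e^{\la x}f,e^{\mu x}g]=e^{(\la+\mu)x}[f,g]_{\la,\mu},\qquad
 f,g\in K=\C((z^{-1})).
\]
Each coefficient of \eqref{rb} is a bidifferential expression with constant
coefficients. Hence \eqref{rb} is equivalent to the same identity for
symbols, which is polynomial in $\la,\mu$. From now on $\la,\mu,\nu$ are
indeterminates, $\Omega=\C(\la,\mu,\nu)$ and $\K=\Omega((z^{-1}))$. For
$\kappa\in\Omega$ the operators $\Pi(\kappa)$, $Q(\kappa)$ act on $\K$, and
we put
\[
 W_\kappa=\im\Pi(\kappa).
\]
For nonconstant $\kappa$ all images and kernels are obtained from those for
$\la$ by the substitution $\la\mapsto\kappa$. In particular, the degrees
which occur in them do not depend on such $\kappa$.

\begin{lemma}\label{basic}
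Let $\Pi$ satisfy \eqref{rb} and \eqref{def}.
\begin{enumerate}
\item $\im\Pi$ and $\im Q$ are subalgebras, $\ker Q$ is an ideal of $\im\Pi$,
and $\ker\Pi$ is an ideal of $\im Q$. For symbols this means
$[W_\la,W_\mu]_{\la,\mu}\subset W_{\la+\mu}$, and so on.
\item Suppose that $\im Q(\la)\subset\K_{<d}$. Then $\Pi(\kappa)z^n$ is monic
of degree $n$ for $n\ge d$. The space
$W_\kappa\cap\K_{<d}=\Pi(\kappa)\K_{<d}$ is finite-dimensional and contains
$Q(\kappa)W_\kappa$. If it is zero for $\kappa=\la$, then $\Pi$ is the
projection onto its image along the series of degree $<d$.
\item Let $q\in\K$ have degree $1$. A nonzero $\Omega[q]$-submodule of $\K$
whose degrees are bounded below equals $\psi\,\Omega[q]$, where $\psi$ is its
monic element of least degree.
\end{enumerate}
\end{lemma}

\begin{proof}
The images are subalgebras by \eqref{rb}. If $\Pi b=0$, then \eqref{rb} gives
$\Pi[Qa,b]=0$, and the same holds with $\Pi$ and $Q$ interchanged. The second
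claim follows from $a=\Pi a+Qa$ and $\Pi\K_{<-N}=0$. The third follows by
subtracting multiples of $\psi q^n$.
\end{proof}

One functional equation will appear three times.

\begin{lemma}\label{fe}
If $\gamma\in\C$ and a nonzero polynomial $\ell$ satisfies
\[
 (\mu-\la)\ell(\la)\ell(\mu)=\ell(\la+\mu)
 \big[(\mu-\gamma\la)\ell(\la)+(\gamma\mu-\la)\ell(\mu)\big],
\]
then $\ell$ is constant and $\gamma=0$.
\end{lemma}

\begin{proof}
A root $\la_0$ of $\ell$ gives a factor $\la+\mu-\la_0$ on the right, which
does not divide the left side. So $\ell$ is constant, and then $1=1+\gamma$.
\end{proof}

\section{Dispersionless systems}

Fix $s\in\mathbb Z$ and let $A=\F((p^{-1}))$, with the bracket
\[
 \{f,g\}_s=(Df)\,g_x-f_x\,Dg,\qquad D=p^s\partial_p .
\]
Expansions at $p=0$ reduce to this case by $p\mapsto p^{-1}$,
$s\mapsto2-s$. With $c=1-s$ the symbol of the bracket is
\begin{equation}\label{sym}
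 [f,g]_{\la,\mu}=\mu(Df)g-\la fDg,\qquad
 [p^m,p^n]_{\la,\mu}=(m\mu-n\la)\,p^{m+n-c}.
\end{equation}
The substitutions
\begin{equation}\label{aut}
 x\mapsto x+\xi(p),\quad \xi\in p^{-1}\C[[p^{-1}]],
 \qquad\text{and}\qquad p\mapsto q(p),\quad Dq=q^s,
\end{equation}
with $q\in K$ monic of degree $1$, are automorphisms of $A$ which preserve
the class \eqref{def}. The first one has the symbol $e^{\la\xi}$. In the
second one $q^c=p^c+\mathrm{const}$ for $s\le0$, and $q=p$ for $s\ge1$.

For any monic $q\in K$ of degree $1$ put $\rho=1/Dq$, so that
$\rho\,dq=p^{-s}dp$. A prime denotes $d/dq$. Let $\sigma$ be a monic
polynomial in $q$ of degree $k$, and define
$\tau=(k-s)q^{k-1}+\dots\in K$ by
\begin{equation}\label{pearson}
 (\sigma\rho)'=\tau\rho .
\end{equation}
Then \eqref{sym} gives
\begin{equation}\label{br}
 [\sigma\rho\,a,\sigma\rho\,b]_{\la,\mu}
 =\sigma\rho\,\big((\mu-\la)\tau ab+\sigma(\mu a'b-\la ab')\big).
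\end{equation}
If $\tau$ is a polynomial in $q$, then \eqref{pearson} is the Pearson
equation, and we call $(q,\sigma)$ a \emph{Pearson pair} of degree $k$.

\begin{theorem}\label{main}
Let $R$ be a bounded local deformation which solves \eqref{yb} on $A$. Up to
conjugation by \eqref{aut}, $\Pi=R+\frac12$ is one of the following
operators, where $\epsilon,\delta\in\C$ and $\ell\in\C[\partial_x]$.
\begin{enumerate}
\item[(a)] The projection onto $\sigma\rho\,\F[q]$ along $A_{<k-s}$, for a
Pearson pair of degree $k\le2$, or of degree $k=3$ if $s=2$.
\item[(b)] For $s=0$: $P_{\ge0}+\ell P_{-1}$ or $P_{\ge1}+\epsilon pP_0$.
For $s=1$: $P_{\ge1}+\ell P_0$.
\item[(c)] For $s=2$: the projection onto
$p^{-1}B\big((p+\epsilon)\F+p^2\F[p]\big)$ along $A_{<\deg B}$, where $B=1$
or $B=p-\delta$.
\item[(d)] For $s=2$: the projection onto
$\{qu+\ell u:u\in\F\}+(q^2-\delta^2)\F[q]$ along $A_{<1}$, where
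$q=\delta\coth(\delta/p)$, and $q=p$ if $\delta=0$.
\end{enumerate}
Conversely, all these operators are bounded local deformations and solve
\eqref{rb}.
\end{theorem}

Pearson pairs are easily listed. Choose polynomials $\sigma$ and
$\tau=(k-s)q^{k-1}+\dots$. Then \eqref{pearson} fixes $\rho=q^{-s}+\dots$,
and $q(p)$ is found by integrating $\rho\,dq=p^{-s}dp$. For $s\ge1$ there is
exactly one solution. For $s\le0$ a solution exists if and only if
$\rho\,dq$ has no residue at infinity, and it is unique up to \eqref{aut}.

The pairs $q=p$, $\sigma=p^k$ give the standard $R$-matrices, and for
$k\le1$ there are no others up to \eqref{aut} and translations of $q$. For
$k=2$ a translation of $q$ leads to one of the two forms
\begin{align}
 \sigma&=q(q-\delta),& \sigma\rho&=q^\alpha(q-\delta)^\beta,\qquad
 \alpha+\beta=2-s,\quad\delta\ne0,\label{jacobi}\\
 \sigma&=q^2,& \sigma\rho&=q^{2-s}e^{\delta/q}.\label{bessel}
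\end{align}
For $s\ge1$ all complex values of the parameters occur. For $s\le0$ the
coefficients of $q^{-1}$ in $\rho$ are $\binom{\beta-1}{c}(-\delta)^c$ and
$\delta^c/c!$, respectively. So $\alpha,\beta$ must be positive integers in
\eqref{jacobi}, and $\delta=0$ in \eqref{bessel}. For $k=3$, $s=2$ and
distinct roots of $\sigma$ we have
$\sigma\rho=\prod_{i=1}^3(q-q_i)^{\alpha_i}$ with $\sum\alpha_i=1$.

We prove Theorem \ref{main} by means of three lemmas, followed by a
discussion of cases.

\begin{lemma}\label{bound}
We have $\im Q(\la)\subset\K_{<h-s}$, where either $h=2$, or else $h=3$,
$s=2$ and $\Pi(\la)\K_{<1}=0$.
\end{lemma}

\begin{proof}
Let $m$ be the largest degree in $\im Q(\la)$. If $m\le c$, take $h=2$. Let
$m>c$. The bracket of monic elements of degree $m$ in $\im Q(\la)$ and
$\im Q(\mu)$ contains the term $m(\mu-\la)p^{2m-c}$, and $2m-c>m$. Hence
$m=0$ and $c<0$.

The ideal $\ker\Pi$ contains $\K_{<-N}$. If it has an element of degree
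$n\ne0$, then the bracket with an element of degree $0$ of $\im Q$ produces
one of degree $n+|c|$. If $|c|\ge2$, we start from some $n<-N$ not divisible
by $c$ and reach positive degrees, which is impossible. So $c=-1$, and
$\ker\Pi(\la)$ contains elements of all degrees $\le0$.
\end{proof}

Thus Lemma \ref{basic} applies with $d=h-s$. In particular the degrees in
$W_\la$ are bounded below. Consider the ring of multipliers
\[
 \Oo=\{a\in K:\ aW_\mu\subset W_\mu\}.
\]
It has no elements of negative degree. For $a\in\Oo$, $f\in W_\la$ and
$g\in W_\mu$ we have
\begin{equation}\label{leib}
 \mu\,(Da)fg=[af,g]_{\la,\mu}-a[f,g]_{\la,\mu}\in W_{\la+\mu}.
\end{equation}

\begin{lemma}\label{ring}
$\Oo=\C+C\,\C[q]$, where $q\in K$ is monic of degree $1$, and either $C=1$,
or $s=2$ and $C$ is a monic quadratic polynomial in $q$.
\end{lemma}

\begin{proof}
Since $[f,g]_{0,\mu}=\mu(Df)g$, the ring $\Oo$ contains $D\,\Pi(0)p^n$ for
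all $n$. For $s\ne2$ the choice $n=2-s$ gives an element of degree $1$, and
any monic $q\in\Oo$ of degree $1$ generates $\Oo$.

Let $s=2$ and suppose that $\Oo$ has no element of degree $1$. The choices
$n=1,2$ give monic elements $X,Y$ of degrees $2$ and $3$. Then $X^i$, $X^iY$
form a basis of $\Oo$. After completing the square, $Y^2=F(X)$ with a monic
cubic $F$.

In \eqref{leib} take $f=\Pi(\la)p$ and $g=\Pi(\mu)p^j$, and write
$\mu=\kappa-\la$. The coefficients of $(Da)fg$ are polynomials in $\la$ and
$\kappa$, while $W_\kappa$ is defined by linear equations over $\C(\kappa)$.
So we may put $\la=0$. It follows that $v=(\Pi(0)p)D$ is a derivation of
$\Oo$. The element $v(X)$ has degree $4$, and $2Yv(Y)=F_X\,v(X)$. If $F$ had
no multiple root, $Y$ and $F_X$ would generate the unit ideal of $\Oo$. Then
$v(X)/Y$ would be an element of $\Oo$ of degree $1$.

Hence $F=(X-x_0)^2(X-x_1)$. With $q=Y/(X-x_0)$ and $C=q^2+x_1-x_0$ we get
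$X=C+x_0$ and $Y=qC$, which proves the claim.
\end{proof}

Put $G=\gcd(C,C')$.

\begin{lemma}\label{pair}
After a conjugation by $x\mapsto x+\xi(p)$ we have
$\Omega[q]W_\la=\sigma\rho\,\Omega[q]$, where $(q,\sigma)$ is a Pearson pair
and $C/G$ divides $\sigma$.
\end{lemma}

\begin{proof}
Since $C\,\Omega[q]W_\la\subset W_\la$, Lemma \ref{basic} gives
$\Omega[q]W_\la=\psi_\la\Omega[q]$, where $\psi_\la$ is monic with
coefficients in $\C(\la)$. If $C\ne1$, then $W_\la$ is not an
$\Omega[q]$-module. So it lies strictly between $C\psi_\la\Omega[q]$ and
$\psi_\la\Omega[q]$, and has codimension one in the latter. In all cases
$C\psi_\la\Omega[q]$ is the largest $\Omega[q]$-submodule of $W_\la$.

The products $ab'$ with $a,b\in\Oo$ span $G\,\C[q]$. This is clear for
$C=1$. Otherwise they lie in $G\,\C[q]$, their span contains $CG\,\C[q]$,
and $C'$, $(qC)'$ span the quotient. So \eqref{leib} implies
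$\psi_\la\psi_\mu\,G\,(Dq)\,\Omega[q]\subset W_{\la+\mu}$. Therefore
\[
 \sigma_{\la,\mu}=\frac{\psi_\la\psi_\mu\,Dq}{\psi_{\la+\mu}}
\]
is a monic polynomial in $q$ over $\C(\la,\mu)$, divisible by $C/G$. It is
symmetric in $\la,\mu$, and
\begin{equation}\label{coc}
 \sigma_{\la,\mu}\,\sigma_{\la+\mu,\nu}=\sigma_{\mu,\nu}\,\sigma_{\la,\mu+\nu}.
\end{equation}

Let $H(q,\la,\mu)$ be an irreducible polynomial which involves $q$ and
divides $\sigma_{\la,\mu}$. It does not involve $\nu$ and divides one of the
factors on the right of \eqref{coc}. So it is free of $\la$ or free of $\mu$.
Consequently, each irreducible factor on the right of \eqref{coc} involves,
besides $q$, at most one of $\mu$, $\nu$, $\la$, $\mu+\nu$. If $H=H(q,\la)$
really depended on $\la$, the factor $H(q,\la+\mu)$ of the left side would
not be of this form. By symmetry $H$ is also free of $\mu$. Hence
$\sigma_{\la,\mu}=\sigma\in\C[q]$.

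The series $\chi_\la=\psi_\la/(\sigma\rho)$ is monic of degree $0$, and
$\chi_\la\chi_\mu=\chi_{\la+\mu}$. The coefficients of $\log\chi_\la$ are
additive rational functions, so they are linear. Thus $\chi_\la=e^{\la\xi}$,
and this factor is removed by \eqref{aut}.

Finally, by \eqref{br}, $\tau ab\in\Omega[q]$ whenever
$\sigma\rho a\in W_\la$ and $\sigma\rho b\in W_\mu$. Such $a$, and likewise
such $b$, generate the unit ideal of $\Omega[q]$. So $\tau$ is a polynomial.
\end{proof}

\paragraph{The case: $C=1$, $k\ge2$.}\hfill

Here $W_\la=\sigma\rho\,\Omega[q]$ has exactly the degrees $\ge k-s$, so
$k\le h$. If $h=3$, then $W_\la\cap\K_{<1}=0$ forces $k=3$. Hence $k\ge2$
implies $k=h$, and Lemma \ref{basic} gives (a). The same argument shows that
$h=2$ in the next two cases.

\paragraph{The case: $C=1$, $k=1$.}\hfill

Translate $q$ so that $\sigma=q$. Then $\tau=c$ and $\rho=q^{-s}$, so by
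\eqref{aut} we may take $q=p$. Now $W_\la=p^c\,\Omega[p]$, and by Lemma
\ref{basic} $Q(\la)p^{c+n}=\varphi_n(\la)p^c$ for $n\ge0$, with polynomials
$\varphi_n$. As $\ker Q$ is an ideal of $\im\Pi$, the form
$Q[f,g]_{\la,\mu}$ on $W_\la\times W_\mu$ depends only on $Qf$ and $Qg$.
Hence for some $\theta\in\Omega$ and all $n\ge0$
\[
 (c\mu-(c+n)\la)\,\varphi_n(\la+\mu)=\theta\,\varphi_0(\la)\varphi_n(\mu).
\]
Let $n\ge1$. If $\varphi_0=0$, then $\varphi_n=0$. Otherwise we eliminate
$\theta$ with the equation for $n=0$ and put $\la=\mu$. This gives
$n\mu\,\varphi_n(2\mu)\varphi_0(\mu)=0$, and again $\varphi_n=0$. Therefore
\[
 \Pi=P_{\ge c+1}+p^c\sum_{n\ge0}\ell_nP_{c-n},
\]
where the sum is finite and nonzero. Equation \eqref{rb} for $p^{c-m}$ and
$p^{c-n}$ is
\begin{equation}\label{emn}
\begin{split}
 c(\mu-\la)\ell_m(\la)\ell_n(\mu)
 ={}&(c\mu-(c-n)\la)\,\ell_m(\la)\ell_n(\la+\mu)\\
 &+((c-m)\mu-c\la)\,\ell_n(\mu)\ell_m(\la+\mu)\\
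 &-((c-m)\mu-(c-n)\la)\,\ell_{m+n}(\la+\mu).
\end{split}
\end{equation}

Suppose first that only $\ell_0$ is nonzero. For $c=0$ we have the last
operator in (b). For $c\ne0$ we put $m=n=0$ and $\mu=0$, and get
$\ell_0^2=\ell_0$. So $\Pi$ is standard.

Otherwise let $n\ge1$ be the largest index with $\ell_n\ne0$, and take $m=n$.
For $c=0$ we get $\la\ell_n(\la)=\mu\ell_n(\mu)$, which is impossible. For
$c\ne0$, Lemma \ref{fe} with $\gamma=(c-n)/c$ shows that $n=c$ and that
$\ell_c=\epsilon$ is constant. Now take $n=c$, $m<c$ and $\la=0$ in
\eqref{emn}. This gives $\ell_0=1$ and $\ell_m=0$ for $0<m<c$. If $c\ge2$,
then \eqref{emn} with $m=1$, $n=c-1$ gives $\epsilon=0$, a contradiction. So
$c=1$ and $\Pi=P_{\ge1}+\epsilon pP_0$.

\paragraph{The case: $C=1$, $k=0$.}\hfill

The polynomial $\tau$ has negative degree, so it vanishes. Thus $s=0$,
$\rho=1$ and $W_\la=\Omega[p]$. The ideal $\ker Q$ has finite codimension in
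$W_\la$. Since $[1,g]_{\la,\mu}=-\la g_p$, it contains $1$. Since
$[p^{n+1},1]_{\la,\mu}=(n+1)\mu p^n$, it is all of $W_\la$. So $\Pi$ is a
projection, and its kernel contains
\[
 w_n=Qp^{-n}=p^{-n}+\alpha_n(\la)p+\beta_n(\la),\qquad n\ge1,
\]
where almost all $\alpha_n,\beta_n$ vanish. A series $\sum_{i\le1}f_ip^i$
lies in $\ker\Pi(\kappa)$ if and only if
\begin{equation}\label{ker}
 f_1=\sum_{n\ge1}f_{-n}\alpha_n(\kappa),\qquad
 f_0=\sum_{n\ge1}f_{-n}\beta_n(\kappa).
\end{equation}
The following bracket must satisfy \eqref{ker} with $\kappa=\la+\mu$:
\begin{align*}
 [w_m,w_n]_{\la,\mu}={}&(\mu-\la)\alpha_m(\la)\alpha_n(\mu)\,p
 +\mu\alpha_m(\la)\beta_n(\mu)-\la\beta_m(\la)\alpha_n(\mu)\\
 &+(\mu+n\la)\alpha_m(\la)p^{-n}-(m\mu+\la)\alpha_n(\mu)p^{-m}\\
 &+n\la\beta_m(\la)p^{-n-1}-m\mu\beta_n(\mu)p^{-m-1}
 +(n\la-m\mu)p^{-m-n-1}.
\end{align*}
Suppose that $n$ is the largest index with $\alpha_n\ne0$, and take $m=n$.
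The first condition in \eqref{ker} is then the equation of Lemma \ref{fe}
with $\gamma=-n$, which is impossible. So all $\alpha_n$ vanish. Suppose that
the largest index with $\beta_n\ne0$ is $n\ge2$, and take $m=n-1$. The second
condition becomes $(n-1)\mu\beta_n(\mu)\beta_n(\la+\mu)=0$, a contradiction.
Hence $\Pi=P_{\ge0}+\ell P_{-1}$ with $\ell=-\beta_1$.

\paragraph{The case: $C\ne1$.}\hfill

Here $s=2$ and $k\ge1$, because $C/G$ divides $\sigma$. We have
$W_\la=\sigma\rho\,(\Omega b_\la+C\,\Omega[q])$, where $b_\la$ is monic, of
degree $\le1$ and coprime to $C$. Recall that $W_\la$ contains all degrees
$\ge h-2$, and no others if $h=3$. If $b_\la=1$, the degree $k-2$ occurs and
the degree $k-1\ge0$ does not, which contradicts this. So
$b_\la=q+\ell(\la)$, the degrees of $W_\la$ are those $\ge k-1$, and $k=h-1$.

By Lemma \ref{basic}, $\Pi$ is the projection along $A_{<k-1}$. In particular
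$\sigma\rho\,b_\la=\Pi(\la)p^{k-1}$, so $\ell$ is a polynomial. Moreover
$\tau$ is a constant, equal to $-1$ if $k=1$.

Since $C$ divides $\sigma C'$, the bracket \eqref{br} lies in
$\sigma\rho\,C\,\Omega[q]$ whenever $a$ or $b$ is divisible by $C$. So $W$ is
a subalgebra if and only if
\begin{equation}\label{clos}
 (\mu-\la)\tau\,b_\la b_\mu+\sigma\,(\mu b_\mu-\la b_\la)
 \in\Omega\,b_{\la+\mu}+C\,\Omega[q].
\end{equation}

Let $C$ have distinct roots $q_1,q_2$. Then $\sigma=C$. If $\tau\ne0$,
\eqref{clos} shows that the nonzero rational function
$y(\la)=b_\la(q_1)/b_\la(q_2)$ satisfies $y(\la+\mu)=y(\la)y(\mu)$. This
forces $y=1$, that is $q_1=q_2$. Hence $\tau=0$, $\sigma\rho=1$ and $Dq=C$.
After a translation $C=q^2-\delta^2$, so $q=\delta\coth(\delta/p)$, and we
obtain (d).

Let $C$ have a double root, and translate $q$ so that $C=q^2$. Then
$\ell\ne0$ and $\sigma=qB(q)$, with $B=1$ or $B=q-\delta$. Writing $B_0=B(0)$,
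condition \eqref{clos} becomes
\[
 \tau(\mu-\la)\ell(\la)\ell(\mu)=\ell(\la+\mu)
 \big[(\tau\mu-(\tau+B_0)\la)\ell(\la)+((\tau+B_0)\mu-\tau\la)\ell(\mu)\big].
\]
If $\tau=0$, then $B_0=0$, so $\sigma=C$ and we obtain (d) with $\delta=0$.
If $\tau\ne0$, Lemma \ref{fe} gives $\ell=\epsilon$ and $\tau=-B_0$. For both
forms of $B$ we find $\rho'/\rho=(\tau-\sigma')/\sigma=-2/q$. Hence $q=p$,
and we obtain (c).

\paragraph{The converse.}\hfill

The projection onto a subalgebra along a complementary subalgebra solves
\eqref{rb}. In (a), (c) and (d) the kernel is a subalgebra by \eqref{sym}.
The image is a subalgebra by \eqref{br} and \eqref{clos}. Its symbol has a
basis of monic series which are polynomial in $\la$, so the projection has
the form \eqref{def}.

The first operator in (b) is the projection onto $A_{\ge0}$ along a space
lying between $A_{<-1}$ and $A_{\le0}$, and
$\{A_{\le0},A_{\le0}\}_0\subset A_{<-1}$. The second one is the projection
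onto $A_{\ge1}$ along the subalgebra $(1-\epsilon p)\F+A_{<0}$. For the third
one, \eqref{rb} holds if $a$ or $b$ lies in $A_{\ge1}$, which is an ideal of
$A_{\ge0}$. For $a,b\in A_{\le0}$ both sides vanish. This completes the proof
of Theorem \ref{main}.\qed

\bigskip

We can now locate the deformations of \cite{SB}.

\begin{corollary}\label{band}
Let $\Pi$ solve \eqref{rb}, with only finitely many nonzero $r_{ij}$ in
\eqref{def}. Then, without any conjugation, $\Pi$ is standard, or of type
(b), or $s=2$ and $\Pi$ is $P_{\ge0}+\epsilon p^{-1}P_0$ or
$P_{\ge1}+\ell P_1$. For constant $\ell$ these are the six cases of \cite{SB}.
\end{corollary}

\begin{proof}
For large $N$ we have $p^N\Omega[p]\subset W_\la\subset p^{-N}\Omega[p]$.
Hence $\Oo\subset\C[p]$. Since $q$ is integral over $\Oo$, we get
$q=p+\mathrm{const}$. Then $p^N\psi_\la$ is a polynomial which divides
$p^{2N}$, so $\psi_\la$ is a monomial. Thus $\xi=0$, $\sigma=p^k$, and $C=1$
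or $C=p^2$. The cases above now apply with $q=p$.
\end{proof}

The exponents in \eqref{jacobi} cannot be removed by more general
automorphisms. We call an isomorphism \emph{local} if it and its inverse act
on coefficients by differential operators with constant coefficients.

\begin{proposition}\label{inv}
If the Lie algebras $\sigma\rho\,\F[q]$ of two Pearson pairs are locally
isomorphic, then an affine change of $q$ identifies the roots of their
polynomials $\sigma$, with multiplicities, and their forms $\tau\,dq/\sigma$.
\end{proposition}

\begin{proof}
Identify both algebras with $\F[q]$, and mark the data of the second one by a
tilde. With $\nabla a=\sigma a'+\tau a$, the bracket \eqref{br} is
$\mu(\nabla a)b-\la a\nabla b$. Let $\Phi$ be the value at $0$ of the symbol
of the isomorphism; it is a linear bijection of $\C[q]$. In the homomorphism
identity put $\la=0$, divide by $\mu$ and put $\mu=0$. This gives
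\[
 \Phi\big((\nabla a)\,b\big)=(\tilde\nabla\Phi a)\,\Phi b .
\]
The space $\nabla\C[q]$ contains polynomials of all large degrees, so it
generates the field $\C(q)$. Therefore the operators on $\C[q]$ which commute
with multiplication by its elements are exactly the multiplications by
polynomials. The same holds for $\tilde\nabla$. So conjugation by $\Phi$ is
an automorphism of $\C[q]$, that is $\Phi a=t\cdot a\circ\theta$ with $\theta$
affine. Here $t=\Phi1$ is a nonzero constant, since $\Phi$ is onto. The
displayed identity now gives $\sigma\circ\theta=t\theta'\tilde\sigma$ and
$\tau\circ\theta=t\tilde\tau$.
\end{proof}

In particular, an $R$-matrix of type (a) for which $\sigma$ has two distinct
roots is not locally conjugate to a standard one. The unordered pair
$\{\alpha,\beta\}$ is an invariant of \eqref{jacobi}, which gives one modulus
for each $s\ge1$. For $k=3$ the exponents and the affine shape of
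$\{q_1,q_2,q_3\}$ give three moduli.

Every Pearson pair of degree $2$ leads to finite-field hierarchies. Take
\[
 L=u_nq^n+\dots+u_1q+u_0,\qquad n\ge1,\quad u_n\ne0 .
\]
For $j\ge2-s$ we have $B_j:=\Pi(L^{j/n})=\sigma\rho\,a_j$, where $a_j$ is the
polynomial part in $q$ of $L^{j/n}/(\sigma\rho)$. The Lax equation
$L_{t_j}=\{B_j,L\}_s$ takes the form
\begin{equation}\label{hier}
 L_{t_j}=(\sigma a_j'+\tau a_j)\,L_x-\sigma\,(a_j)_x\,L' .
\end{equation}
The right side is a polynomial in $q$. It also equals $-\{Q(L^{j/n}),L\}_s$,
so its degree is at most $n$. Hence \eqref{hier} is a closed system of
hydrodynamic type for $n+1$ fields. Since $(B_i)_{t_j}=\Pi\{B_j,L^{i/n}\}_s$,
equation \eqref{rb} gives $(B_i)_{t_j}-(B_j)_{t_i}+\{B_i,B_j\}_s=0$, and the
flows commute. For $k=3$ the Lax equation raises the degree of $L$ in
general, and we make no such claim.

\begin{example} Two-field system: $n=1$.

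Take \eqref{jacobi} with $\delta=1$, so that $\tau=\alpha(q-1)+\beta q$, and
let $L=v(1-q)+wq$. The first flow has $a_{2-s}=(w-v)^{2-s}$. Evaluating
\eqref{hier} at $q=0$ and $q=1$ we find
\[
 v_t=-\alpha\,(w-v)^{2-s}v_x,\qquad w_t=\beta\,(w-v)^{2-s}w_x .
\]
For $s=1$ and $\alpha=\beta=\frac12$ this is the dispersionless Toda system
in Riemann invariants. In that case $q=p+\frac12+\frac1{16p}$ and
$\sigma\rho=p-\frac1{16p}$.
\end{example}

\begin{example} Three-field system: $n=2$, $s=1$.

For the same pair $\tau=q-\alpha$. With $L=u^2q^2+vq+w$ we have $a_1=u$, and
\begin{align*}
 (u^2)_t&=uv_x-vu_x+2(1-\alpha)u^2u_x,\\
 v_t&=uw_x-\alpha uv_x+vu_x,\\
 w_t&=-\alpha uw_x .
\end{align*}
For every $\alpha\in\C$ this system commutes with all the flows \eqref{hier}.
\end{example}

\section{Lattice soliton systems}

Let $\alg=\F((E^{-1}))$, with $Eu(x)=u(x+1)E$ and the commutator as the
bracket. Its symbol is
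\[
 [f,g]_{\la,\mu}=f(\mu E)g(E)-f(E)g(\la E).
\]
The class \eqref{def} is preserved by the rescalings $E\mapsto tE$,
$t\in\C^*$. It is also preserved by conjugation with
$g(E)\in1+E^{-1}\C[[E^{-1}]]$, which multiplies symbols by $g(\la E)/g(E)$.
On finite difference operators we define $(uE^i)^*=E^{-i}u$. On symbols this
is the substitution $E\mapsto1/(\la E)$.

\begin{theorem}\label{lattice}
Up to these automorphisms, the bounded local deformations which solve
\eqref{yb} on $\alg$ are given by
\begin{enumerate}
\item[(i)] $\Pi=P_{\ge1}+\ell P_0$, with any $\ell\in\C[S,S^{-1}]$,
\end{enumerate}
and by the projections along $\alg_{\le0}$ onto the following subalgebras:
\begin{enumerate}
\item[(ii)] $\alg_{\ge0}\,(E-1)$;
\item[(iii)] $\{a:\ a^*=-a\}$;
\item[(iv)] $\{a\,(E-E^{-1}):\ a^*=a\}$.
\end{enumerate}
\end{theorem}

Here the new assertion is completeness. Class (i) with constant $\ell$ is the
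deformation of \cite{SB}. The splitting (ii) underlies the difference
modified KP hierarchy \cite{BSS}, while (iii) and (iv) correspond to the Toda
lattices with constraints of type C and B \cite{KZ1,KZ2}.

The operator (i) solves \eqref{rb} for the same reason as the last operator
in Theorem \ref{main}(b). The spaces (ii)--(iv) are subalgebras, with the
symbols
\begin{equation}\label{three}
 (E-1)\,\Omega[E],\qquad
 \big(E-\tfrac1{\la E}\big)\,\Omega\big[E+\tfrac1{\la E}\big],\qquad
 \big(E-\tfrac1E\big)\,\Omega\big[E+\tfrac1{\la E}\big].
\end{equation}
So they are complementary to $\alg_{\le0}$, and the projections have the form
\eqref{def}.

It remains to show that there is nothing else. The bracket of two monic
elements of degree $m\ge1$ has the leading term $(\mu^m-\la^m)E^{2m}$. Hence
$\im Q(\la)\subset\K_{<1}$, and Lemma \ref{basic} applies with $d=1$.

\begin{lemma}
After a rescaling of $E$ we have $W_\mu=\psi_\mu\Omega[q_\mu]$, where
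$q_\mu=E+\gamma/(\mu E)$, $\gamma\in\{0,1\}$, and $\psi_\mu$ is monic of
degree $\le1$.
\end{lemma}

\begin{proof}
Write $\Delta f=f(\mu E)-f(E)$. Since $[f,g]_{1,\mu}=(\Delta f)g$, the space
$W_\mu$ is stable under multiplication by $\Delta f$ and $\Delta h$, where
\[
 f=\Pi(1)E=E+\sum_{i\le0}f_iE^i,\qquad
 h=\Pi(1)E^2=E^2+\sum_{i\le0}h_iE^i .
\]
Thus $W_\mu=\psi_\mu\Omega[\Delta f]$, and $\Delta h$ is a quadratic
polynomial in $\Delta f$. Comparing the coefficients of $E^2$ and $E$ shows
that $\Delta h-\frac{\mu+1}{\mu-1}(\Delta f)^2$ does not depend on $E$. For
$n\ge2$ its coefficient of $E^{1-n}$ consists of
$-2(\mu+1)(\mu^{-n}-1)f_{-n}$ and of terms which are bounded as
$\mu\to\infty$. Hence $f_{-n}=0$, and
$\Delta f=(\mu-1)\big(E-f_{-1}/(\mu E)\big)$.
\end{proof}

\begin{lemma}
After a conjugation by some $g(E)$ we have
$\psi_\la=M(E)\big(1-\frac1{\la E^2}\big)^m$, where $M\in\C[E,E^{-1}]$ is
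monic of degree $\le1$, and $m=0$ or $m=\gamma=1$.
\end{lemma}

\begin{proof}
Put $X=\psi_\la(\mu E)\psi_\mu(E)/\psi_{\la\mu}(E)$, and let $Y$ be the same
expression with $\la$ and $\mu$ interchanged. The brackets
$[\psi_\la,\psi_\mu]$ and $[\psi_\la q_\la,\psi_\mu]$ show that
\begin{equation}\label{xy}
 X-Y\in\Omega[q_{\la\mu}],\qquad
 Xq_\la(\mu E)-Yq_\la(E)\in\Omega[q_{\la\mu}].
\end{equation}
Introduce $y_0=E$, $y_1=\mu E$ and $y_2=\la\mu E$. Then
$q_\la(\mu E)-q_\la(E)=(\mu-1)(y_0-\gamma/y_2)$. By \eqref{xy}, the product
$(y_0-\gamma/y_2)X$ is a Laurent polynomial in $E$ over $\C(\la,\mu)$. So
$X=X(y_2,y_1,y_0)$ is a rational function. The only inhomogeneous irreducible
factor that its denominator can have is $y_0y_2-1$. This factor is simple,
and it requires $\gamma=1$.

The definition of $X$ implies, with $y_3=\nu y_2$,
\[
 X(y_3,y_2,y_1)\,X(y_3,y_1,y_0)=X(y_3,y_2,y_0)\,X(y_2,y_1,y_0).
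\]
Fixing a generic value of $y_3$ we obtain a rational function $\chi$ with
\[
 X=\chi(y_2,y_1)\,\chi(y_1,y_0)/\chi(y_2,y_0).
\]
Let $\phi$ be an inhomogeneous irreducible factor of $\chi$ which involves
both variables, and let $m\ne0$ be its exponent. It contributes
$\phi(y_2,y_1)^m\phi(y_1,y_0)^m\phi(y_2,y_0)^{-m}$ to $X$, and none of these
factors can cancel. Hence $m=\gamma=1$ and $\phi(y_1,y_0)=y_1y_0-1$.

The factors of $\chi$ in one variable contribute a function of $y_1$, which
can have no pole in $\C^*$. The homogeneous factors contribute a power of
$y_1$ times an element of $\C(\la,\mu)$. The leading term of $X$ in $E$ is
$y_1^{\deg\psi_\la}$. Altogether
\begin{equation}\label{X}
 X=M(y_1)\left(\frac{(1-1/y_2y_1)(1-1/y_1y_0)}{1-1/y_2y_0}\right)^{m},
\end{equation}
with a monic Laurent polynomial $M$ of the same degree as $\psi_\la$.

The series $M(E)(1-1/(\la E^2))^m$ gives the same function $X$. So
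$\psi_\la$ differs from it by a factor $\exp\sum_{n\ge1}c_n(\la)E^{-n}$ with
$c_n(\la)\mu^{-n}+c_n(\mu)=c_n(\la\mu)$. By symmetry in $\la,\mu$, the
function $c_n(\la)$ is a constant multiple of $\la^{-n}-1$. Thus the factor
has the form $g(\la E)/g(E)$.
\end{proof}

If $\deg M=1$, then by Lemma \ref{basic} $\Pi$ is the projection along
$\alg_{\le0}$, and it is enough to identify $W_\la$.

\paragraph{The case: $\gamma=1$.}\hfill

The substitution $E\mapsto1/(\la\mu E)$ fixes $q_{\la\mu}$ and interchanges
$q_\la(\mu E)$ and $q_\la(E)$. Solving the linear system \eqref{xy} we see
that it sends $X$ to $-Y$. It acts by $y_0\mapsto1/y_2$, $y_2\mapsto1/y_0$
and $y_1\mapsto1/y$, where $y=\la E$, and $Y$ is given by \eqref{X} with $y$
in place of $y_1$.

For $m=0$ we get $M(1/y)=-M(y)$, so $M=y-1/y$. For $m=1$ we get
$y^2M(1/y)=M(y)$, so $M=y$. By \eqref{three} these are the classes (iv) and
(iii), respectively.

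\paragraph{The case: $\gamma=0$.}\hfill

Now $m=0$, and $X-Y=M(\mu E)-M(\la E)$ is a polynomial in $E$. So $M$ is a
polynomial. If $M=E-t$, we obtain (i) with $\ell=0$ for $t=0$, and (ii) after
a rescaling for $t\ne0$.

Let $M=1$. Then $Q(\la)E^n=\varphi_n(\la)$ for $n\ge0$, and as in Section 3
\[
 (1-\la^n)\,\varphi_n(\la\mu)=\theta\,\varphi_0(\la)\varphi_n(\mu)
\]
for some $\theta\in\Omega$. For $n=0$ this gives $\theta\varphi_0=0$, so
$\varphi_n=0$ for $n\ge1$. Hence $\Pi=P_{\ge1}+\sum_{n\ge0}\ell_nP_{-n}$.
Suppose that the largest index with $\ell_n\ne0$ is $n\ge1$. Equation
\eqref{rb} with both arguments equal to $E^{-n}$ gives
\[
 (1-\la^{-n})\,\ell_n(\la)=(1-\mu^{-n})\,\ell_n(\mu).
\]
Putting $\mu=1$ we get $\ell_n=0$, a contradiction. So we are in class (i),
and Theorem \ref{lattice} is proved.\qed

\begin{example} Dispersionless counterparts.

Put $\la=1$ and $E=p$ in \eqref{three}. We obtain the spaces
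$\sigma\rho\,\Omega[q]$ of the family \eqref{jacobi} with $s=1$. The
exponents are $\{0,1\}$ for (ii), and $\{\frac12,\frac12\}$ for both (iii)
and (iv). This agrees with the coincidence of the dispersionless B-Toda and
C-Toda hierarchies found in \cite{Za}. By Theorem \ref{lattice}, no other
exponents in the continuous family \eqref{jacobi} arise in this way from a
bounded local deformation on scalar shift operators.
\end{example}

\end{document}
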